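\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Rst}{R_{\mathrm{st}}}
\newcommand{\simst}{\sim_{\mathrm{st}}}

\begin{document}

\title{Coupling of probability kernels, \\ one moment at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of Leskel\"a's theorem that two probability kernels preserving
a closed relation have a coupling kernel that also preserves it. The mixed moments of the coupling
are defined one after another, each as an infimum over a countable set that does not depend on the
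marginals. The coupling is therefore measurable by construction, and no selection theorem or
compactness of sets of measures is needed. The same recursion proves the functional
characterization of stochastic relations without appeal to Strassen's theorem, and the correctness
of the subrelation algorithm follows in a few lines.
\end{abstract}

\section{Introduction}

A natural way to compare two Markov chains is to run them together so that their states stay in a
given relation $\sim$, such as an order~\cite{kamae}. Write $\mu \simst \nu$ when the probability
measures $\mu$ and $\nu$ have a coupling carried by the relation, and suppose that the transition
kernels of the chains satisfy
\begin{equation}
 \label{eq:preservation}
 x_1 \sim x_2 \implies P_1(x_1,\cdot) \simst P_2(x_2,\cdot).
\end{equation}
Then one joint step can be taken from each related pair of states. To iterate, the law of that step
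must depend measurably on the pair. For closed relations between Polish spaces,
Leskel\"a~\cite[Theorem~3.3]{leskela} showed that this can always be arranged. We take this
coupling theorem as the main result to be reproved. We also prove the other two principal results
of that paper: the functional characterization of $\simst$ \cite[Theorem~2.5]{leskela}, and the
correctness of an algorithm for the largest closed subrelation
satisfying~\eqref{eq:preservation} \cite[Theorem~3.8]{leskela}.

Earlier work treats the existence of couplings and their measurability as separate problems.
Existence goes back to Strassen~\cite{strassen}, and is proved by convex
duality~\cite{edwards,lindvall} or by reduction to finite matching problems (see~\cite{koperberg}).
Measurability is then obtained by selection. One makes the probability measures into a Polish space,
shows by Prohorov's theorem that the admissible couplings form a compact set, checks that this set
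depends measurably on the parameter, and applies a theorem such as that of Kuratowski and
Ryll-Nardzewski~\cite{kuratowski}. This is the plan of~\cite{leskela}, and variants of it appear
in~\cite{bogachev,vihola} and~\cite[Corollary~5.22]{villani}. The shortest version we know replaces
the last two steps by the Arsenin--Kunugui uniformization theorem, as in the remark on Borel
selectors in~\cite[Section~3]{toneian}. It owes its brevity to that theorem of descriptive set
theory, and it leaves existence to be proved separately.

The starting point of this note is that one formula solves both problems. Place the state spaces in
the Hilbert cube, so that a coupling is determined by its moments. The moments involving only one of
the two variables are prescribed. List the remaining monomials as $m_1,m_2,\dots$, and define their
moments in turn by
\begin{equation}
 \label{eq:formula}
 L(m_n) = \inf \{ L(h) : h \ge m_n \text{ on the relation} \},
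\end{equation}
where $h$ runs over the rational combinations of the monomials already treated. This is an infimum
over a fixed countable set, so it is measurable in any parameter on which the marginals depend
measurably.

The ingredients are classical. Formula~\eqref{eq:formula} is the extension step that
M.~Riesz~\cite{riesz} introduced for the moment problem, and Effros~\cite{effros} used stepwise
Hahn--Banach extension to produce Borel choice functions in dual Banach spaces. Rational
polynomials on the Hilbert cube are a familiar device for measurability questions, used for instance
in~\cite{bogachev}. For a single pair of measures our argument is a form of the known duality proof
with the extension step written out (compare~\cite{edwards}). The contribution is the observation
that, arranged in this way, the existence proof already is the measurability proof. We have not seen
the coupling theorem proved like this. A version for compact state spaces is due to Machida and
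Shibakov~\cite{machida}, whose proof we have not examined.

Section~\ref{sec:relations} contains the construction and the functional characterization.
Section~\ref{sec:preservation} derives the coupling theorem and the subrelation algorithm, and
Section~\ref{sec:conclusion} sums up.

\section{Stochastic relations}
\label{sec:relations}

\subsection{Definitions}

Let $S_1$ and $S_2$ be Polish spaces with their Borel $\sigma$-algebras, and let
$R \subset S_1 \times S_2$ be a closed, possibly empty, relation. We write $x \sim y$ for
$(x,y) \in R$, and $\mu(f)$ for $\int f \, d\mu$. A \emph{coupling} of probability measures $\mu$ on
$S_1$ and $\nu$ on $S_2$ is a probability measure on $S_1 \times S_2$ with these marginals. If some
coupling gives $R$ mass one, we write $\mu \simst \nu$ or $(\mu,\nu) \in \Rst$. Integrating against
such a coupling shows that
\begin{equation}
 \label{eq:test}
 \begin{gathered}
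 \mu(f) \le \nu(g) \quad \text{for all bounded continuous $f$ and $g$} \\
 \text{such that $f(x) \le g(y)$ whenever $x \sim y$.}
 \end{gathered}
\end{equation}
A \emph{probability kernel} from a measurable space $T$ to a Polish space $S$ is a family
$(\mu_t)_{t \in T}$ of probability measures on $S$ such that $t \mapsto \mu_t(B)$ is measurable for
each Borel set $B$.

Besides elementary measure theory, we use the following textbook facts. Denote the Hilbert cube
$[0,1]^\N$ by $I$.
\begin{enumerate}[(a)]
\item Every Polish space is homeomorphic to a $G_\delta$ subset of $I$
 \cite[Theorem~4.14]{kechris}.
\item (Stone--Weierstrass) For compact $K \subset I \times I$, the polynomials in the coordinates
 with rational coefficients are uniformly dense in $C(K)$.
\item (Riesz representation) For a compact metric space $K$, a linear functional on $C(K)$ that has
 norm one and maps $1$ to $1$ is integration against a Borel probability measure.
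\item A Borel probability measure on a Polish space is inner regular with respect to compact sets
 \cite[Theorem~17.11]{kechris}. This is needed only from Section~\ref{sec:characterization} on.
\end{enumerate}

\subsection{Coupling by moments}

The next theorem contains all the work. It does not assume that any coupling on $R$ exists.

\begin{theorem}
\label{the:main}
Let $(\mu_t)$ and $(\nu_t)$ be probability kernels from an arbitrary measurable space $T$ to $S_1$
and $S_2$, and assume that every pair $(\mu_t,\nu_t)$ satisfies~\eqref{eq:test}. Then there is a
probability kernel $(\lambda_t)$ from $T$ to $S_1 \times S_2$ such that, for every $t$, the measure
$\lambda_t$ couples $\mu_t$ and $\nu_t$, and $\lambda_t(R) = 1$.
\end{theorem}

By (a) we may regard $S_1$ and $S_2$ as Borel subspaces of $I$. Let $V$ be the countable
$\Q$-vector space of polynomials with rational coefficients in the coordinates of
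$(x,y) \in I \times I$. Let $V_0$ consist of the polynomials of the form $f(x) + g(y)$. Enumerate as
$m_1,m_2,\dots$ the monomials that contain both a coordinate of $x$ and a coordinate of $y$, and put
$V_n = V_{n-1} \oplus \Q m_n$. Then $V = \bigcup_n V_n$.

\begin{lemma}
\label{the:extension}
Under the assumptions of Theorem~\ref{the:main}, there are $\Q$-linear maps $L_t: V \to \R$ such
that:
\begin{enumerate}[(i)]
\item $L_t(f(x) + g(y)) = \mu_t(f) + \nu_t(g)$ for all rational polynomials $f$ and $g$.
\item $L_t(h) \ge 0$ whenever $h \ge 0$ on $R$.
\item $t \mapsto L_t(h)$ is measurable for each $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $L_t$ on $V_0$ by (i). This is unambiguous, because $f$ and $g$ are determined up to moving a
constant from one to the other. On $V_0$, property (ii) is~\eqref{eq:test} applied to $-f$ and $g$,
and (iii) holds because $(\mu_t)$ and $(\nu_t)$ are kernels.

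Suppose that $L_t$ is defined and satisfies (ii) and (iii) on $V_{n-1}$. Put
\begin{equation}
 \label{eq:recursion}
 H_n = \{h \in V_{n-1} : h \ge m_n \text{ on } R\},
 \qquad
 L_t(m_n) = \inf_{h \in H_n} L_t(h).
\end{equation}
Since $0 \le m_n \le 1$, the set $H_n$ contains the constant $1$ and its members are nonnegative on
$R$. So the infimum lies in $[0,1]$, and we extend $L_t$ linearly to $V_n$. Property (iii) persists,
because $H_n$ is countable and does not depend on $t$.

For (ii), note that an element of $V_n \setminus V_{n-1}$ is a positive rational multiple of
$h - m_n$ or of $m_n - h$ for some $h \in V_{n-1}$. If $h - m_n \ge 0$ on $R$, then $h \in H_n$, so
$L_t(h) \ge L_t(m_n)$. If $m_n - h \ge 0$ on $R$, then each $h' \in H_n$ satisfies $h' \ge h$ on
$R$, so $L_t(h') \ge L_t(h)$, and taking the infimum gives $L_t(m_n) \ge L_t(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
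Fix $t$. The relation $R$ is nonempty, as otherwise $f = 1$ and $g = 0$ would
violate~\eqref{eq:test}. Let $K$ be its closure in $I \times I$. Applying
Lemma~\ref{the:extension}(ii) to $c \pm h$ for rational $c \ge \max_K |h|$ gives
\[
 |L_t(h)| \le \max_K |h|, \qquad h \in V.
\]
Hence $L_t(h)$ depends only on the restriction of $h$ to $K$, and by (b) the map $L_t$ extends
continuously to $C(K)$. The extension is $\Q$-linear and continuous, hence linear. By (c) there is a
probability measure $\lambda_t$ on $K$ with $\lambda_t(h) = L_t(h)$ for all $h \in V$.

The marginals of $\lambda_t$ have the same moments as $\mu_t$ and $\nu_t$, so they are equal to
$\mu_t$ and $\nu_t$ by (b). In particular, $\lambda_t$ is carried by $K \cap (S_1 \times S_2)$. This
set equals $R$, because $R$ is closed in $S_1 \times S_2$.

Finally, $t \mapsto \lambda_t(h)$ is measurable for $h \in V$ by Lemma~\ref{the:extension}(iii).
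Measurability passes to continuous $h$ on $I \times I$ by (b), to indicators of closed sets by
monotone convergence, and to indicators of all Borel sets by the $\pi$--$\lambda$ theorem.
\end{proof}

\begin{remark}
Any coupling of $\mu_t$ and $\nu_t$ that is carried by $R$ and agrees with $\lambda_t$ on $V_{n-1}$
integrates $m_n$ to at most $L_t(m_n)$, by~\eqref{eq:recursion}. So among the couplings carried by
$R$, the measure $\lambda_t$ is the one whose sequence of mixed moments is lexicographically
largest. Successive maximization is an old way of making selections (see Krylov~\cite{krylov}). Here
the maximal values are computed directly from the marginals, so the set of couplings never has to be
studied.
\end{remark}

\subsection{Functional characterization}
\label{sec:characterization}

For a set $B \subset S_1$ and a function $f \ge 0$ on $S_1$, the \emph{right conjugates}
of~\cite{leskela} are
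\[
 B^\ra = \{y : x \sim y \text{ for some } x \in B\},
 \qquad
 f^\ra(y) = \sup \{f(x) : x \sim y\},
\]
with $\sup \emptyset = 0$. Conditions (i)--(iv) below are those of~\cite[Theorem~2.5]{leskela},
which builds on~\cite[Theorem~11]{strassen}. Condition (v) is in essence the criterion
of~\cite[Theorem~7]{strassen}.

\begin{theorem}
\label{the:characterization}
Each of the following conditions holds if and only if $\mu \simst \nu$:
\begin{enumerate}[(i)]
\item $\mu(B) \le \nu(B^\ra)$ whenever $B$ and $B^\ra$ are both measurable.
\item $\mu(B) \le \nu(B^\ra)$ whenever $B$ is compact.
\item $\mu(f) \le \nu(f^\ra)$ whenever $f \ge 0$, and $f$ and $f^\ra$ are both measurable.
\item $\mu(f) \le \nu(f^\ra)$ whenever $f \ge 0$ is upper semicontinuous and compactly supported.
\item The pair $(\mu,\nu)$ satisfies~\eqref{eq:test}.
\end{enumerate}
\end{theorem}

\begin{proof}
The conjugates in (ii) and (iv) are measurable. Indeed, for compact $B$ the set $B^\ra$ is the
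projection of the closed set $R \cap (B \times S_2)$ along a compact factor, hence closed. For $f$ as
in (iv) and $r \ge 0$, the sets $\{f \ge r + 1/k\}$ are compact, and
$\{f^\ra > r\} = \bigcup_{k \ge 1} \{f \ge r + 1/k\}^\ra$.

$\mu \simst \nu \implies$ (iii). Integrate the inequality $f(x) \le f^\ra(y)$, valid on $R$, against
a coupling carried by $R$.

(iii) $\implies$ (i) $\implies$ (ii) and (iii) $\implies$ (iv) $\implies$ (ii). These are
specializations, because $(1_B)^\ra = 1_{B^\ra}$.

(ii) $\implies$ (v). Let $f$ and $g$ be as in~\eqref{eq:test}. After adding the same constant to
both, we may assume that they are nonnegative. If $B \subset \{f > r\}$ is compact, then
$B^\ra \subset \{g > r\}$, so $\mu(B) \le \nu(g > r)$. By (d), $\mu(f > r) \le \nu(g > r)$. Now
integrate over $r > 0$.

(v) $\implies \mu \simst \nu$. Apply Theorem~\ref{the:main} with $T$ a single point.
\end{proof}

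\section{Preservation of stochastic relations}
\label{sec:preservation}

\subsection{Coupling of probability kernels}

We can now prove the coupling theorem~\cite[Theorem~3.3]{leskela} in its full generality, where the
kernels may map into other spaces.

\begin{theorem}
\label{the:coupling}
For $i = 1,2$, let $P_i$ be a probability kernel from $S_i$ to a Polish space $S_i'$. Let
$R \subset S_1 \times S_2$ and $R' \subset S_1' \times S_2'$ be closed, and suppose that
$(P_1(x_1,\cdot),P_2(x_2,\cdot)) \in \Rst'$ for all $(x_1,x_2) \in R$. Then there is a probability
kernel $P$ from $S_1 \times S_2$ to $S_1' \times S_2'$ such that $P(x,\cdot)$ couples
$P_1(x_1,\cdot)$ and $P_2(x_2,\cdot)$ for every $x = (x_1,x_2)$, and $P(x,R') = 1$ for every
$x \in R$.
\end{theorem}

\begin{proof}
For $x \in R$, the measures $\mu_x = P_1(x_1,\cdot)$ and $\nu_x = P_2(x_2,\cdot)$
satisfy~\eqref{eq:test} for the relation $R'$. Theorem~\ref{the:main}, with parameter space $T = R$
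and relation $R'$, gives a kernel $(\lambda_x)_{x \in R}$. Set $P(x,\cdot) = \lambda_x$ for
$x \in R$, and $P(x,\cdot) = P_1(x_1,\cdot) \otimes P_2(x_2,\cdot)$ for $x \notin R$. This is a
kernel because $R$ is a Borel set.
\end{proof}

\begin{remark}
This argument avoids a step that needs repair in the arXiv version of~\cite{leskela}. The proof of
Lemma~3.7 there expresses as a product set the set of $x$ for which $P_1(x_1,\cdot)$ and
$P_2(x_2,\cdot)$ have a coupling in a given open set $A$ of measures. But if
$P_i(x_i,\cdot) = \delta_{x_i}$ on $\{0,1\}$, and $A$ consists of the measures giving the diagonal
mass more than $1/2$, then the set in question is the diagonal.
\end{remark}

\subsection{Subrelation algorithm}

Now let $P_i$ be a probability kernel from $S_i$ to itself. Call it \emph{continuous} if
$x \mapsto \int f(z) \, P_i(x,dz)$ is continuous for every bounded continuous $f$. A closed relation
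is \emph{stochastically preserved} by $(P_1,P_2)$ if it satisfies~\eqref{eq:preservation}. The
algorithm of~\cite{leskela} starts from $R^{(0)} = R$, sets
\[
 R^{(n+1)} = \{x \in R^{(n)} : (P_1(x_1,\cdot),P_2(x_2,\cdot)) \in \Rst^{(n)}\},
\]
and returns $R^* = \bigcap_n R^{(n)}$.

\begin{theorem}
\label{the:subrelation}
If $P_1$ and $P_2$ are continuous, then $R^*$ is closed, is stochastically preserved by $(P_1,P_2)$,
and contains every closed subrelation of $R$ with this property. In particular, a nonempty such
subrelation exists exactly when $R^* \neq \emptyset$.
\end{theorem}

\begin{proof}
If $R^{(n)}$ is closed, then by Theorem~\ref{the:characterization}(v) the set $R^{(n+1)}$ is cut out
of $R^{(n)}$ by non-strict inequalities between continuous functions of $x$. So every $R^{(n)}$ is
closed, and so is $R^*$.

Let $B \subset S_1$ be compact, and denote by $B_n$ and $B_*$ its right conjugates with respect to
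$R^{(n)}$ and $R^*$. If $y \in \bigcap_n B_n$, then the compact sets
$\{z \in B : (z,y) \in R^{(n)}\}$ are nonempty and decreasing, so they have a common point, and
$y \in B_*$. Thus $B_n \downarrow B_*$. A point $x \in R^*$ belongs to every $R^{(n+1)}$, so
\[
 P_1(x_1,B) \le \lim_{n \to \infty} P_2(x_2,B_n) = P_2(x_2,B_*).
\]
By Theorem~\ref{the:characterization}(ii), $R^*$ is stochastically preserved.

Finally, if a stochastically preserved closed relation $R'$ lies in $R^{(n)}$, then
$\Rst' \subset \Rst^{(n)}$, so $R'$ lies in $R^{(n+1)}$. By induction, $R' \subset R$ implies
$R' \subset R^*$.
\end{proof}

\begin{remark}
The comparison of stationary laws in~\cite[Theorem~4.7]{leskela} is also immediate. Suppose that the
laws of two processes are stochastically related at all times with respect to a closed relation
$R'$, and that they converge weakly. The inequalities~\eqref{eq:test} for $R'$ pass to the limit. By
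Theorem~\ref{the:characterization}(v), the limit laws have a coupling carried by $R'$, and hence by
any measurable relation containing $R'$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The coupling theorem, the functional characterization and the subrelation algorithm
of~\cite{leskela} were all obtained, under their original hypotheses, from the
recursion~\eqref{eq:recursion}. This one step replaces Strassen's theorem, Prohorov's theorem, the
Borel structure of spaces of measures, and the selection theorem. The gain is greatest for
Theorem~\ref{the:coupling}, where measurability comes down to the fact that a countable infimum of
measurable functions is measurable. The results of~\cite{leskela} on jump processes and queues were
not reconsidered here.

\end{document}
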